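\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}

\title{On BCFW shifts of gravity integrands: from trees to all loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The loop integrands of Einstein gravity were conjectured in 2010 to scale under
large Britto-Cachazo-Feng-Witten (BCFW) shifts as the tree amplitudes do. The
existing all-loop argument assumes color-kinematic duality. In this article the
conjecture is proven for massless fields without that assumption, as a case of a
general theorem. In any local theory of massless scalars, spin one half
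fermions, gauge fields and gravitons in four or more dimensions, a bound
$\cO(z^r)$ with $r\geq-2$ on the shifted tree amplitudes implies the same bound
on a representative of the full non-planar integrand, at every loop order and
multiplicity. The proof uses a field redefinition which removes the shift from
all vertices except those containing both shifted legs, and these are then fixed
by tree amplitudes. For shifts which vanish at infinity an all-loop recursion
relation without forward limits is derived for the light-front integrand.
\end{abstract}

\section{Introduction}

On-shell recursion reduces the calculation of tree amplitudes to complex
analysis in one variable. Two momenta are shifted, $k_1\to k_1+zq$ and
$k_2\to k_2-zq$, and an amplitude which vanishes at large $z$ is the sum of its
poles \cite{BCF,BCFW}. That this happens is most striking in Einstein gravity.
Single Feynman graphs there grow with a power of $z$ which increases with the
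number of legs, while for suitable polarizations their sum falls as $z^{-2}$
\cite{BBC,AHK}.

At loop level the same question can be asked of the integrand. Boels
\cite{Boels} showed that the integrand of minimally coupled Yang-Mills theory
scales as the tree amplitude under shifts of color-adjacent gluons, to all loop
orders. He conjectured the same for Einstein gravity coupled to matter
(suspicion 1.1 of \cite{Boels}), and expected it of every theory whose tree
level behavior is known. Boels and Isermann extended the gauge theory result to
non-adjacent gluons \cite{BI1}. For gravity the strongest result known to us is
also theirs \cite{BI2}. It assumes that color-dual numerators exist at every
loop order, together with further technical conditions. Related limits of the
unitarity cuts of gravity integrands were studied in \cite{EHPT}.

A second conjecture (suspicion 1.2 of \cite{Boels}) is that these integrands
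obey some form of on-shell recursion. All-loop recursions are known in planar
$\cN=4$ super Yang-Mills theory \cite{ABCCT,BCH} and planar pure Yang-Mills
theory \cite{ACDFH,CaoZhu}. For more general theories there are one-loop
constructions and an all-loop proposal, based on forward limits
\cite{BoelsLuo,FGLMS}.

Two difficulties stand in the way of a direct proof for gravity. The tree level
argument uses the field equations of the unshifted lines, which do not hold
inside a loop. Moreover, a non-planar graph has no preferred path for the
shifted momentum, so cancellations between graphs depend on a choice made for
each graph. Both are dealt with below by changing field variables until almost
no cancellation between graphs is left to be made.

Throughout, a \emph{theory} is a Lorentz invariant Lagrangian for massless
scalars, spin one half fermions, gauge fields and possibly a graviton, expanded
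around flat space in $D\geq4$ dimensions. The kinetic terms are the standard
ones. The interactions are any which respect the gauge symmetries and give
vertices polynomial in the momenta.

\begin{theorem}\label{thm:main}
Fix a theory and the states of legs $1$ and $2$. Suppose that for some integer
$r\geq-2$ every tree amplitude containing these two legs is $\cO(z^r)$ under
their BCFW shift, for generic momenta. Then for every $n\geq4$ and every loop
order $L$ there is an integrand $I_n^{(L)}(z)$, equivalent to the sum of all
Feynman graphs, whose only poles in $z$ are those of the shifted propagators and
which obeys
\begin{equation}
I_n^{(L)}(z)=\cO(z^r)\ .
\end{equation}
For $r\geq-1$ the bound holds graph by graph and for every routing of the
shifted momentum. For $r=-2$ it holds for the routings specified in section
\ref{sec:extra}.
\end{theorem}

Equivalent means equal up to relabelling loop momenta and up to scaleless terms,
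see section \ref{sec:kin}. One set of Feynman rules generates $I_n^{(L)}$ for
all $n$ and $L$. The theorem proves the first conjecture of \cite{Boels} for
massless matter, including the $z^{-2}$ fall-off of gravity. The same rules give
a form of the second conjecture.

\begin{theorem}\label{thm:rec}
Suppose in addition that $r<0$. Then the light-front integrand, obtained from
$I_n^{(L)}$ by integrating each loop momentum along $q$, obeys the recursion
relation \eqref{eq:rec}. This expresses it through products of two on-shell
light-front integrands, each with fewer loops or fewer legs.
\end{theorem}

Neither theorem is a statement about fully integrated amplitudes, whose scaling
can differ from that of their integrands already at one loop \cite{Boels}.

The plan of the article is the following. Section \ref{sec:rules} constructs the
Feynman rules. Section \ref{sec:trees} turns the scaling of tree amplitudes into
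off-shell identities for the vertices. Section \ref{sec:loops} uses these to
prove theorem \ref{thm:main}, and section \ref{sec:rec} proves theorem
\ref{thm:rec}. Open questions are collected in section \ref{sec:disc}, and two
technical steps are carried out in the appendices.

\section{Feynman rules adapted to the shift}\label{sec:rules}

\subsection{Kinematics and graphs}\label{sec:kin}

External momenta are incoming and the metric is mostly minus. The shift vector
obeys $q^2=q\cdot k_1=q\cdot k_2=0$. Let $\bar q$ be another solution of these
equations with $q\cdot\bar q=1$, and write
\begin{equation}
p=p^+\bar q+p^-q+p_\perp\ ,\qquad p^+=q\cdot p\ ,\qquad \ul p=(p^+,p_\perp)\ .
\end{equation}
The momenta $k_1$ and $k_2$ are purely transverse, and the shift changes minus
components only. For $p^+\neq0$,
\begin{equation}\label{eq:omega}
p^-=\omega(p)+\frac{p^2}{2p^+}\ ,\qquad
\omega(p)=-\frac{p_\perp\cdot p_\perp}{2p^+}\ .
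\end{equation}
The null vector with the same $\ul p$ as $p$ is denoted $\check p$. For a set
$T$ of legs, $p_T$ is the sum of their momenta. Loop momenta are independent
variables and external momenta are generic. In particular $k_T^+\neq0$ for every
non-empty proper subset $T$ of $\{3,\ldots,n\}$.

It will be important to shift the two legs independently. Define two nilpotent
Lorentz generators by their action on a vector $x$,
\begin{equation}\label{eq:J}
J_1x=\frac{q\,(k_2\cdot x)-k_2\,(q\cdot x)}{k_1\cdot k_2}\ ,\qquad
J_2x=\frac{q\,(k_1\cdot x)-k_1\,(q\cdot x)}{k_1\cdot k_2}\ .
\end{equation}
The momentum and wave function of leg $1$ are transformed by $e^{z_1J_1}$ and
those of leg $2$ by $e^{-z_2J_2}$. This gives $\hat k_1=k_1+z_1q$ and
$\hat k_2=k_2-z_2q$, with wave functions polynomial in $z_1$ and $z_2$
respectively. The polarization vector $q$ is unchanged, as are those orthogonal
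to $k_1,k_2,q,\bar q$. The polarization vector $\bar q$ becomes
\begin{equation}\label{eq:pols}
\bar q-\frac{z_1k_2}{k_1\cdot k_2}\quad\text{on leg }1\ ,\qquad
\bar q+\frac{z_2k_1}{k_1\cdot k_2}\quad\text{on leg }2\ .
\end{equation}
For $z_1=z_2=z$ this is the usual BCFW shift, in the form used in \cite{AHK}.

A \emph{bridge} of a connected graph is an internal line whose removal
disconnects it. Deleting a vertex $v$, regarded as a point, breaks the graph
into connected pieces, the \emph{branches} at $v$. An external leg ending on $v$
is a branch by itself. A \emph{vacuum branch} is a branch without external legs,
such as a tadpole or a line from $v$ to itself. As usual in a massless theory,
graphs with a vacuum branch are omitted, and so are graphs with a bridge which
cuts off a single external leg. The other connected graphs are called
\emph{retained}. The integrand is their sum, with symmetry factors.

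Two integrands are \emph{equivalent}, written $\simeq$, if they agree up to
relabelling the loop momenta term by term and up to scaleless terms. The
scaleless terms met below contain a loop without any $1/p^2$ pole, a vacuum
branch, or a self-energy subgraph (possibly differentiated) at null momentum. In
each case the integral over minus and transverse components at fixed plus
components vanishes in dimensional regularization.

\subsection{Lightcone gauge}

Following \cite{AHK,Boels}, impose $q^\mu A_\mu=0$ and $q^\mu h_{\mu\nu}=0$ on
all modes with $p^+\neq0$. Fermions couple to the symmetric vielbein. With
\begin{equation}
d_{\mu\nu}(p)=\eta_{\mu\nu}-\frac{q_\mu p_\nu+p_\mu q_\nu}{p^+}
=d_{\mu\nu}(\check p)-\frac{p^2}{(p^+)^2}\,q_\mu q_\nu\ ,
\end{equation}
the gluon and graviton propagators are
\begin{equation}
-\frac{i\,d_{\mu\nu}}{p^2}\ ,\qquad
\frac{i}{2p^2}\Big(d_{\mu\rho}d_{\nu\sigma}+d_{\mu\sigma}d_{\nu\rho}
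-\frac{2}{D-2}\,d_{\mu\nu}d_{\rho\sigma}\Big)\ .
\end{equation}
Ghost propagators have poles in $p^+$ only, so ghost loops are scaleless.

This gauge cannot be reached for modes with $p^+=0$. These are kept in Feynman
or de Donder gauge and will be called \emph{zero modes}. A line inside a loop
has $p^+\neq0$ for generic loop momenta. A bridge has $p^+=0$ only if the
external legs on one side form a subset of $\{1,2\}$. Hence in a retained graph
every zero mode line is a bridge separating $\{1,2\}$ from the other legs. Its
momentum is $\hat k_1+\hat k_2$, which does not change under a BCFW shift. These
are the lines for which an auxiliary gauge is used in \cite{Boels}.

For $p^+\neq0$, insert $p=\check p+q\,p^2/(2p^+)$ into the numerator of the
propagator. For all spins considered this gives
\begin{equation}\label{eq:split}
\frac{i}{p^2}\sum_{s,s'}\epsilon_s(\check p)\,\gamma^{ss'}\epsilon_{s'}(-\check p)
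+R(p)\ .
\end{equation}
Here the $\epsilon_s$ are the physical wave functions. For a gluon they are
$n-q\,(n\cdot p)/p^+$ with $n$ a constant transverse vector, and for a graviton
symmetric traceless products of these. For a fermion they are obtained by acting
with $\check p$ on a constant spinor annihilated by $q$. The matrix $\gamma$ is
invertible. It is constant for bosons and proportional to $1/p^+$ for fermions.
Both $\epsilon_s$ and $R$ are polynomial in $p$ and $1/p^+$. The standard signs
for fermions will be left implicit.

Expand every such line as in \eqref{eq:split}. Terms with a closed loop of $R$
lines are scaleless. In the other terms the $R$ lines form trees, and each tree
can be regarded as one vertex. After absorbing the $\epsilon_s$ into the
vertices one has Feynman rules for fields $\varphi_s$ with $p^+\neq0$ and
propagator $i\gamma/p^2$, together with the zero modes. Legs $3,\ldots,n$ are
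on-shell $\varphi$ legs. Legs $1$ and $2$ are treated as external sources, each
used once, whose wave functions are part of the vertices.

Call a vertex \emph{quasi-local} if it is a finite sum of terms of the following
form. Each is a polynomial in the momenta of the legs and in the parameters
$z_i$ of those shifted legs which the vertex contains, multiplied by factors
$1/p_T^+$ for subsets $T$ of the legs. A term is omitted when one of these
$p_T^+$ vanishes, since the corresponding exchange is then that of a zero mode.
All vertices constructed so far are quasi-local.

\subsection{A normal form for the vertices}

\begin{lemma}\label{lem:nf}
There are Feynman rules with the same propagators and with quasi-local vertices
which give the same tree amplitudes and equivalent integrands, for all $z_1$ and
$z_2$, and for which
\begin{enumerate}
\item[(a)] no vertex depends on the minus component of a $\varphi$ leg;
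\item[(b)] a vertex which does not contain both shifted legs depends on neither
$z_1$ nor $z_2$;
\item[(c)] a vertex which contains both shifted legs has at least four legs and
does not depend on $z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The third leg of a cubic vertex containing $1$ and $2$ is a zero mode. Its
propagator has the constant denominator $2k_1\cdot k_2$ and a numerator
polynomial in $z_1-z_2$. Absorb this vertex and propagator into the vertex at
the other end of the line. The result is quasi-local, and no cubic vertex with
both shifted legs remains.

Now use induction on the number $t\geq3$ of legs, counting shifted legs and zero
modes. Suppose all vertices with fewer than $t$ legs have the stated form, and
let $V$ have $t$ legs. The minus components entering $V$ sum to zero, with leg
$1$ contributing $z_1$ and leg $2$ contributing $-z_2$. If $V$ contains leg $2$,
use this relation to eliminate $z_2$. If it contains leg $1$ but not leg $2$,
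use it to eliminate $z_1$. Next substitute \eqref{eq:omega} for the minus
component of each $\varphi$ leg. Since $V$ is polynomial in these,
\begin{equation}\label{eq:division}
V=V\big|_{p_i^-=\omega(p_i)}+\sum_i p_i^2\,U_i\ ,
\end{equation}
where the sum runs over the $\varphi$ legs and the $U_i$ are quasi-local. The
first term has the required form.

Let $\mathcal K=p^2\gamma^{-1}$ be the kinetic operator. Summed over all
vertices with $t$ legs, the second terms in \eqref{eq:division} contribute
$\varphi\mathcal KF$ to the action, with $F$ quasi-local and of degree $t-1$ in
fields and sources. The substitution $\varphi\to\varphi-F$ in the kinetic term
cancels this contribution. Its other effects are the term
$\frac12F\mathcal KF$, with $2t-2>t$ legs, and insertions of $F$ into
interaction vertices, with at least $t+1$ legs. These are again quasi-local, so
the induction continues. Only finitely many steps affect a given integrand.
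Appendix \ref{app:redef} shows that each step preserves the tree amplitudes and
replaces the integrands by equivalent ones.
\end{proof}

From now on $I_n^{(L)}$ denotes the integrand given by these rules.

\subsection{Remarks}

In Yang-Mills theory the lightcone vertices are independent of $p^-$ without any
redefinition. Vaman and Yao used this to derive tree level recursion
\cite{VY}, in the gauge of \cite{CS}. Removing time derivatives from
interactions by field redefinitions is a standard device of effective field
theory, see for instance \cite{Arzt,FHT}. Lemma \ref{lem:nf} applies it to
light-front time and to the sources of the shifted legs, for which $z_1$ and
$z_2$ are time derivatives too. The construction never divides by $z$ or by
$p^2$, so it introduces no poles in $z$.

\section{From tree amplitudes to off-shell identities}\label{sec:trees}

Consider legs $1$ and $2$ together with $m\geq2$ legs of type $\varphi$, with
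momenta $p_1,\ldots,p_m$. Call the momenta \emph{regular} if $p_T^+\neq0$ for
every non-empty proper subset $T$ of $\{1,\ldots,m\}$. On regular momenta a
quasi-local vertex with these legs is given by one rational function, which has
no poles there.

\begin{lemma}\label{lem:reg}
If legs $1$ and $2$ end on the same vertex $v$ of a retained graph, then the
other legs of $v$ are $\varphi$ legs with regular momenta.
\end{lemma}

\begin{proof}
Let $T$ be a non-empty proper subset of these legs. If some branch at $v$
contains one leg in $T$ and one outside $T$, a loop passes through both, and
$p_T^+$ depends on its momentum. Otherwise $T$ is a union of branches. As there
are no vacuum branches, $p_T$ is then the total momentum of a non-empty proper
subset of the legs $3,\ldots,n$. In both cases $p_T^+\neq0$. There are at least
two such legs, so $T$ may be a single leg, which excludes zero modes.
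\end{proof}

Let $W_m(z_1;\ul p_1,\ldots,\ul p_m)$ be the vertex with both shifted legs and
$m$ legs of type $\varphi$. Let $V_1$ and $V_2$ be the vertices with $\varphi$
legs and with leg $1$ or leg $2$ only. Joining these by one propagator gives
\begin{equation}\label{eq:B}
B_m=\sum_T V_1(T)\,\frac{i\gamma}{(k_1+p_T)^2+2z_1p_T^+}\,V_2(T^c)
=\frac{C_m}{z_1}+\cO(z_1^{-2})\ ,
\end{equation}
where $T$ runs over the non-empty proper subsets of $\{1,\ldots,m\}$ and
\begin{equation}
C_m(\ul p_1,\ldots,\ul p_m)=\sum_T V_1(T)\,\frac{i\gamma}{2p_T^+}\,V_2(T^c)\ .
\end{equation}
By lemma \ref{lem:nf}, neither $W_m$ nor $C_m$ depends on $z_2$ or on the
$p_i^-$. This is what allows tree amplitudes to determine them off shell.

\begin{lemma}\label{lem:tree}
Under the hypothesis of theorem \ref{thm:main} the following hold for all $m$
and all regular momenta, on shell or not. If $r\geq0$, then $W_m$ has degree at
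most $r$ in $z_1$. If $r<0$, then $W_m=0$. If $r=-2$, then also $C_m=0$.
\end{lemma}

\begin{proof}
It suffices to consider generic $\ul p_i$ with sum $-\ul k_1-\ul k_2$. Put these
legs on shell, and restore conservation of the minus component by choosing
\begin{equation}
z_1=z\ ,\qquad z_2=z-w\ ,\qquad w=-\sum_i\omega(p_i)\ .
\end{equation}
Let $A(z)$ be the tree amplitude with these external data.

We first show that $A(z)=\cO(z^r)$. Apply the Lorentz transformation $e^{-wJ_2}$
to all legs. On leg $2$ it changes $z_2$ from $z-w$ to $z$. On the unshifted
legs it acts independently of $z$. For leg $1$, note that $J_2$ is unchanged if
$k_1$ is replaced by $\hat k_1$ in the numerator of \eqref{eq:J}. It therefore
annihilates $\hat k_1$ and the solutions of the Dirac equation with this
momentum, and it maps every vector orthogonal to $\hat k_1$ to a multiple of
$\hat k_1$. The wave function of leg $1$ thus changes at most by a gauge
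transformation. Hence $A(z)$ is an ordinary BCFW shifted amplitude, and the
hypothesis applies. The kinematics obtained in this way are generic, because all
ordinary configurations with non-zero $p_i^+$ already occur at $w=0$.

Now compute $A(z)$ with the rules of lemma \ref{lem:nf}. If legs $1$ and $2$ end
on different vertices, joined by a path of $h$ lines, the vertices do not depend
on $z$ and the graph is $\cO(z^{-h})$. Therefore
\begin{equation}
A(z)=W_m+(\text{trees containing one }W_{m'}\text{ with }m'<m)+\cO(z^{-1})\ .
\end{equation}
In the second term only $W_{m'}$ depends on $z$, and its momenta are regular by
lemma \ref{lem:reg}. Since $W_m$ is a polynomial in $z$, both statements about
it follow by induction on $m$.

For $r=-2$ all $W_m$ vanish, and so does the coefficient of $1/z$ in $A(z)$.
This coefficient comes from the graphs with $h=1$ alone, which gives
\begin{equation}
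0=C_m+(\text{trees containing one }C_{m'}\text{ with }m'<m)\ .
\end{equation}
A second induction on $m$ shows $C_m=0$.
\end{proof}

\subsection*{Example: two gravitons on a scalar line}

A graviton with polarization $\epsilon^\mu\epsilon^\nu$ couples to a minimally
coupled scalar of momentum $p$ through $(\epsilon\cdot p)^2$. Take
$\epsilon_1=q$ and $\epsilon_2$ as in \eqref{eq:pols}, so that the helicities
are equal. With these vertices each exchange graph grows as $z$.

The vertex $V_1\propto(p^+)^2$ is already in normal form. In $V_2$ the
construction replaces $p^-$ by $\omega(p)$ and $z_2$ by $(p\cdot k_2)/p^+$, so
that
\begin{equation}
\epsilon_2\cdot p\ \longrightarrow\
\omega(p)+\frac{(p\cdot k_1)(p\cdot k_2)}{p^+\,k_1\cdot k_2}=\frac{\mu^2}{2p^+}\ .
\end{equation}
Here $-\mu^2$ is the square of the part of $p$ orthogonal to $k_1,k_2,q,\bar q$.
It follows that
\begin{equation}
B_2\propto\mu^4\left[\frac1{(p+\hat k_1)^2}+\frac1{(p+\hat k_2)^2}\right]
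=\mu^4\,\frac{(p+k_1)^2+(p+k_2)^2}{(p+\hat k_1)^2\,(p+\hat k_2)^2}
\end{equation}
for $z_1=z_2=z$. This is $\cO(z^{-2})$ for every off-shell $p$. On shell it has
the form of the known complete amplitude \cite{BDPR}, in agreement with $W_2=0$.

\section{BCFW shifts of the integrand at all loop orders}\label{sec:loops}

\subsection{Powercounting}

Set $z_1=z_2=z$. Let $G$ be a retained graph, and let $v_1$ and $v_2$ be the
vertices on which the shifted legs end. A \emph{routing} assigns the momentum
$p_e+\alpha_ezq$ to each line $e$, with constants $\alpha_e$ which respect
momentum conservation. A line with $\alpha_e\neq0$ is called \emph{hard}. Zero
mode lines are never hard. The graph contributes
\begin{equation}\label{eq:graph}
I_G(z)=\cN_G\prod_{\varphi\text{ lines }e}\frac{i}{p_e^2+2\alpha_ez\,p_e^+}\ ,
\end{equation}
where $\cN_G$ collects the vertices, the matrices $\gamma$, the zero mode
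propagators and the symmetry factor. By lemma \ref{lem:nf}(a), $\cN_G$ does not
depend on the routing. It is a polynomial in $z$, so the only poles in $z$ are
those displayed.

If $v_1\neq v_2$, then $\cN_G$ is independent of $z$ by lemma \ref{lem:nf}(b).
With $h\geq1$ the number of hard lines,
\begin{equation}\label{eq:h}
I_G(z)=\cO(z^{-h})\ .
\end{equation}
If $v_1=v_2$, then $z$ enters $\cN_G$ through a single vertex $W_m$, whose
momenta are regular by lemma \ref{lem:reg}. By lemma \ref{lem:tree} the graph is
$\cO(z^r)$ for $r\geq0$ and vanishes for $r<0$. This proves theorem
\ref{thm:main} for $r\geq-1$.

\subsection{The additional power for $r=-2$}\label{sec:extra}

By \eqref{eq:h} only graphs with a single hard line remain to be controlled.
Call a retained graph $G$ \emph{short} if a line $e$ joins $v_1$ to
$v_2\neq v_1$ and the graph $G/e$, obtained by shrinking $e$ to a point, has no
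vacuum branch. The line $e$ is then unique, since a second one would be a vacuum
branch of $G/e$. The routings meant in theorem \ref{thm:main} are those which
obey two rules.
\begin{enumerate}
\item In a short graph $e$ is the only hard line, and the loop momenta are
labelled as in $G/e$.
\item Every other graph with $v_1\neq v_2$ has at least two hard lines.
\end{enumerate}
Routing the shift along a shortest path, as in \cite{Boels}, gives the required
hard lines unless $v_1$ and $v_2$ are adjacent and $G$ is not short. In that
case $G/e$ has a vacuum branch at the merged vertex. In $G$ this branch must
touch both $v_1$ and $v_2$, because $G$ has no vacuum branch. It provides a
second path, and sending half of the shift along each path satisfies rule 2.
Such routings therefore always exist.

The graphs covered by rule 2 are $\cO(z^{-2})$ individually. To sum the short
graphs, group them by $H=G/e$. Each $H$ is a retained graph with both shifted
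legs on one vertex $v$, since shrinking $e$ does not affect the other bridges.

Conversely, take any retained graph $H$ with both shifted legs and $m\geq2$
further legs on a vertex $v$. Split $v$ into $v_1$ and $v_2$, joined by a line
$e$, giving $v_1$ a non-empty proper subset $T$ of the further legs. By lemma
\ref{lem:reg}, $e$ is a $\varphi$ line. A vacuum branch of the new graph would
also be one of $H$. If $e$ were a bridge cutting off a single external leg, that
leg would be $1$ or $2$, and the rest of that side would contain a vacuum branch
of $H$. The other bridges are those of $H$. So the new graph is retained and
short, for every $T$.

The sum of all short graphs, with symmetry factors, is therefore the sum over
the graphs $H$ with the complete expression $B_m$ of \eqref{eq:B} used as the
Feynman rule at $v$. By rule 1 nothing else in $H$ depends on $z$. The momenta
at $v$ are regular, so lemma \ref{lem:tree} gives $B_m=\cO(z^{-2})$. This
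completes the proof of theorem \ref{thm:main}.

If a single hard line is kept in the adjacent graphs which are not short, the
result changes only by scaleless terms at order $1/z$. The coefficient of $1/z$
in such a graph has the propagators of $G/e$, which contains a vacuum branch.

\subsection{Einstein gravity}

Arkani-Hamed and Kaplan \cite{AHK} determined the tree level scaling of pure
Einstein gravity in $D\geq4$ for all polarizations. In particular, if one
shifted graviton has polarization $q^\mu q^\nu$, then every tree amplitude is
$\cO(z^{-2})$, whatever the other polarizations. Cheung \cite{Cheung} showed
that for two-derivative couplings to matter the tree amplitudes still vanish at
large $z$ when such a graviton is shifted together with any second particle.
Theorem \ref{thm:main} and Cauchy's theorem now give the following.

\begin{corollary}
Let leg $1$ be a graviton with polarization $q^\mu q^\nu$. In pure Einstein
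gravity in $D\geq4$ one has $I_n^{(L)}(z)=\cO(z^{-2})$ for all $n\geq4$ and all
$L$. Hence, with $z_*$ running over the poles of the hard propagators,
\begin{equation}
I_n^{(L)}(0)=-\sum_{z_*}\operatorname*{Res}_{z=z_*}\frac{I_n^{(L)}(z)}{z}\ ,
\qquad
\sum_{z_*}\operatorname*{Res}_{z=z_*}I_n^{(L)}(z)=0\ .
\end{equation}
The first relation also holds with massless matter of spin at most one, coupled
as in \cite{Cheung}.
\end{corollary}

The first relation reconstructs the gravity integrand from a subset of its
single cuts. The second is a bonus relation at every loop order. The tree level
bounds for the other polarizations carry over in the same way, up to $\cO(z^6)$
when both gravitons have polarization $\bar q^\mu\bar q^\nu$.

\subsection{Remarks}

Color ordering has not been used. In gauge theory the theorem applies to the
full color-dressed integrand, and no preferred path between different color
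traces has to be found. Minimal coupling has not been used either, so
interactions such as $F^3$ and $R^3$ are covered, with whatever exponent their
tree amplitudes have.

For $r\geq0$ the proof also identifies the residue at infinity. Choose no hard
lines in the graphs with $v_1=v_2$. The polynomial part of $I_n^{(L)}(z)$ is
then exactly the sum of the graphs with one insertion of a vertex $W_m$. At tree
level the boundary term is known to be the form factor of an operator
\cite{JinFeng,HJL}. Here a single operator, fixed by tree amplitudes, gives the
boundary term of the integrand at all loop orders.

\section{On-shell recursion at loop level}\label{sec:rec}

A single cut through a loop is a forward limit, which is singular in general
\cite{Boels,BoelsLuo}. In the normal form this can be avoided, because the minus
components of the loop momenta occur only in denominators and can be integrated
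exactly. In this section $r<0$, so only graphs with $v_1\neq v_2$ occur. The
plus components are taken real and generic, as is possible in signature
$(2,D-2)$. All results are rational in $z$ and in the transverse components.

\subsection{The light-front integrand}

Define, with the Feynman prescription for the propagators,
\begin{equation}
\widehat I_G=\int\prod_{a=1}^L\frac{d\ell_a^-}{2\pi}\ I_G\ ,\qquad
\widehat I_n^{(L)}=\sum_G\widehat I_G\ .
\end{equation}
No line joins a vertex to itself, so every subgraph with $l\geq1$ loops has more
than $l$ loop propagators. Each is linear in the minus components, and the
integral converges absolutely. A change of routing only translates the
$\ell_a^-$. Hence $\widehat I_G(z)$ does not depend on the routing.

The result of the integration is the usual light-front expression
\cite{Weinberg,LB}. Orient every $\varphi$ line so that $p_e^+>0$ and assign a
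time $\tau_v$ to each vertex. The Fourier transform in $p^-$ of the propagator
$i/(p^2+i0)$ is $\theta(\tau)e^{-i\omega(p)\tau}/(2p^+)$, so every line points
forward in time and graphs with a directed cycle vanish. This removes all graphs
with a zero mode line. Indeed, on the side of that line containing legs $1$ and
$2$ there is a loop but no inflow of plus momentum, which forces a directed
cycle.

For a vertex $v$ let $E_v$ be the external minus momentum entering $v$, less the
sum of $\omega(p)$ over the internal lines at $v$, with each $p$ taken as
flowing out of $v$. Write $E(S)=\sum_{v\in S}E_v$, so that $E(G)=0$. Integrating
over the time differences gives
\begin{equation}\label{eq:Psi}
\widehat I_G=\frac{\cN_G}{\prod_e2|p_e^+|}\,\Psi_G\ ,\qquad
\Psi_G=\sum_{\text{orderings}}\ \prod_{k=1}^{|G|-1}\frac{i}{E(S_k)}\ .
\end{equation}
The sum runs over the orderings of the $|G|$ vertices in which all lines point
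forward, and $S_k$ consists of the first $k$ vertices.

Call a partition of the vertices into $S$ and $S^c$ a \emph{cut} if both parts
are connected and all lines between them point from $S$ to $S^c$. The next lemma
is a known property of time-ordered perturbation theory and of causal loop-tree
duality \cite{Sborlini,Capatti,SV}. A proof is included for completeness.

\begin{lemma}\label{lem:cuts}
As a function of the $E_v$, subject only to $E(G)=0$, $\Psi_G$ has poles only at
$E(S)=0$ for cuts $S$. They are simple, with polar part
$i\,\Psi_S\Psi_{S^c}/E(S)$.
\end{lemma}

\begin{proof}
As $G$ is connected, $S$ and $S^c$ cannot both be initial sets of allowed
orderings. The terms singular at $E(S)=0$ are thus those which order $S$ first
and then $S^c$, and their sum has the stated polar part. It remains to show that
$\Psi_X=0$ at $E(X)=0$ when $X$ is disconnected. For unconstrained $E_v$ with
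positive imaginary parts, $i\Psi_X/E(X)$ is the integral of
$\exp(-i\sum_vE_v\tau_v)$ over all negative times for which the lines of $X$
point forward. This integral is a product over the components of $X$. If there
are several, no factor has a pole at $E(X)=0$, so $\Psi_X$ vanishes there.
\end{proof}

\subsection{The recursion relation}

The shift adds $z$ to $E_{v_1}$ and $-z$ to $E_{v_2}$. In every ordering some
$S_k$ contains exactly one of these vertices, so $\Psi_G=\cO(1/z)$. By lemma
\ref{lem:cuts}, $\Psi_G$ is a polynomial divided by the product of $E(S)$ over
all cuts. The bound is then an inequality between degrees in $z$, and it
persists when the $E_v$ are expressed through momenta. Since $\cN_G$ is
independent of $z$, $\widehat I_G(z)$ equals the sum of its polar parts.

The poles come from cuts which separate $v_1$ from $v_2$. Let $X$ be the side
containing $v_1$. Let $A$ and $B$ be the sets of unshifted external legs on $X$
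and $X^c$, and let $\ell_1,\ldots,\ell_m$ be the momenta flowing out of $X$
through the cut. Put
\begin{equation}
K=k_1+k_A\ ,\qquad M^2=\Big(\sum_i\check\ell_i\Big)^2\ .
\end{equation}
Then $\sum_i\ul\ell_i=\ul K$, and all $\ell_i^+$ have the sign of $K^+$. In
particular $A$ and $B$ are non-empty. One finds $E(X)=z-z_*$ with
\begin{equation}\label{eq:zstar}
z_*=\sum_i\omega(\ell_i)-K^-=\frac{M^2-K^2}{2K^+}\ .
\end{equation}
The earlier side of the cut is $X$ for $K^+>0$ and $X^c$ for $K^+<0$. In both
cases the factor $i/E(S)$ equals $2i|K^+|/(K^2-M^2)$ at $z=0$.

Call the cut \emph{clean} if none of its lines is one of the two legs of a
self-energy subgraph. Appendix \ref{app:poles} shows that a clean cut shares its
pole with no other cut, and that the poles of the remaining cuts contribute only
scaleless terms.

At $z=z_*$ momentum is conserved on each side with the cut lines on shell. The
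vertices do not depend on minus components, so $\cN_G$ is the product of the
numerators of the two on-shell graphs, contracted with $\gamma$ on each cut
line. By lemma \ref{lem:cuts} the residue of a clean cut is therefore the
product of their light-front integrands. A self-energy on a cut line lies wholly
on one side, since both sides are connected, and there it is an external leg
correction. Thus a cut is clean precisely when both sides are retained graphs.
Conversely, gluing two retained graphs along $m$ labelled lines gives a retained
graph with a clean cut, and the labelling is compensated by $1/m!$. Summing over
all graphs and cuts yields
\begin{multline}\label{eq:rec}
\widehat I_n^{(L)}\ \simeq\ \sum_{A,B}\ \sum_{m=1}^{L+1}\ \sum_{L_1+L_2=L+1-m}
\frac1{m!}\,\prod_{i=1}^m\frac{\theta(\ell_i^+K^+)}{2|\ell_i^+|}\
\frac{2i\,|K^+|}{K^2-M^2}\\
\times\sum_{\text{states}}
\widehat I^{(L_1)}\big(\hat1,A,-\check\ell_1,\ldots,-\check\ell_m\big)\,
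\widehat I^{(L_2)}\big(\check\ell_1,\ldots,\check\ell_m,B,\hat2\big)\ .
\end{multline}
The first sum runs over the partitions of $\{3,\ldots,n\}$ into non-empty sets
$A$ and $B$, and the hatted legs are shifted by $z_*$. The $L$ loop momenta are
those of the two factors together with $m-1$ of the $\ul\ell_i$. By lemma
\ref{lem:nf} each factor is the light-front integrand of an on-shell amplitude.
For $m=1$ the prefactor is $i/K^2$ and both factors have fewer than $n$ legs,
which is the ordinary BCFW term. For $m\geq2$ both factors have fewer than $L$
loops. This proves theorem \ref{thm:rec}.

\subsection{Remarks}

The terms with $m\geq2$ are integrands of dispersion integrals in $M^2$ over
$m$-particle unitarity cuts. Integrals of this type arise at one loop from MHV
diagrams \cite{BST}. Other representations through deformed cuts are the Q-cuts
of \cite{Qcuts} and, for planar $\cN=4$ theory, the recursion of \cite{BCH}.
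What the normal form adds is the absence of a boundary term, at all loop orders
and in non-planar theories including gravity.

Equation \eqref{eq:rec} has two limitations. First, it holds at generic plus
momenta and says nothing about contributions supported where a loop line has
$p^+=0$. The triangle graphs in the $k_1+k_2$ channel, which alter the scaling
after integration in \cite{Boels}, are of this kind. Second, the integrands on
the right are in the normal form belonging to $q$. Applying the relation to them
again, with another shift vector, requires a change of representative which has
not been analyzed here.

\section{Discussion and conclusions}\label{sec:disc}

The large shift behavior of loop integrands in massless theories is fixed by
tree amplitudes. Once the vertices no longer depend on minus components, an
off-shell leg cannot be told apart from an on-shell one. The tree level
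cancellations then become identities among vertices, which hold inside any
graph. For Einstein gravity this gives the $z^{-2}$ fall-off at all loop orders
without color-kinematic duality or supersymmetry.

Like the lightcone gauge integrand of \cite{Boels}, the representative
constructed here has poles in $q\cdot\ell$. Whether one without such poles obeys
the same bounds is open. The restriction to massless fields enters through the
vacuum branches and external leg corrections, which are no longer scaleless when
there are masses.

The main remaining problem is the passage to integrated amplitudes. The
estimates above are not uniform in the loop momenta. A hard propagator in
\eqref{eq:graph} ceases to be suppressed when $z\,p_e^+$ is comparable to
$p_e^2$, which happens for small plus momenta or large virtualities. For $r<0$
the numerators do not depend on $z$, so these regions are where any violation of
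tree level scaling by the integrals should be sought.

\appendix

\section{Field redefinitions at the level of the integrand}\label{app:redef}

This appendix repeats the diagrammatic argument of 't~Hooft and Veltman
\cite{Diagrammar}, to show that it applies to quasi-local redefinitions and
needs no integration. Substitute $\varphi\to\varphi+F$ in the action
$\frac12\varphi\mathcal K\varphi+S_{\rm int}$. The new vertices are
$\varphi\mathcal KF$, $\frac12F\mathcal KF$, and the old vertices with $F$
inserted on some legs. Draw each $F$ as a separate node with one output and
several inputs. The output has $p^+\neq0$, so the propagator $i\mathcal K^{-1}$
exists at its momentum. There are four places where an output can end.
\begin{enumerate}
\item On a leg of an old vertex. This happens directly, with weight $1$, or
through $\varphi\mathcal KF$ and a propagator, with weight
$i\mathcal K\,i\mathcal K^{-1}=-1$.
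\item On another output. This happens through $\frac12F\mathcal KF$, with weight
$i\mathcal K$, or through two vertices $\varphi\mathcal KF$ and a propagator,
with weight $-i\mathcal K$.
\item On an external leg, where $\mathcal K=0$.
\item On an input of a node $F$, through $\varphi\mathcal KF$ and a propagator,
with weight $-1$.
\end{enumerate}
In the first two cases the terms cancel in pairs once their loop momenta are
labelled alike. It can happen that only one member of a pair comes from a
retained graph. After the cancelled propagator is shrunk to a point, that member
has a vacuum branch or a self-energy on an external leg, so it is scaleless.

In any other surviving term which contains nodes $F$, all outputs are of the
fourth type. Following the outputs from node to node then leads around a closed
loop whose lines have no $1/p^2$ poles. Since $F$ is quasi-local, the term is
polynomial in the minus and transverse components of the momentum in this loop,
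and is scaleless. Only the graphs of the original action remain. At tree level
there are no scaleless terms, and the equality is exact.

\section{Coinciding poles}\label{app:poles}

Consider the cuts of a fixed graph $G$ which separate $v_1$ from $v_2$, and
regard the position \eqref{eq:zstar} of each pole as a function of the loop
momenta. One elementary fact will be used. If two different lines $e$ and $f$
inside loops have proportional dependence on the loop momenta, they lie on the
same cycles and removing both disconnects $G$. Then $p_f=\pm p_e+c$, where $c$
is, up to sign, the total external momentum of either part.

\subsubsection*{Clean cuts give simple poles}

For $m=1$ the cut line is a bridge and $z_*=-K^2/(2K^+)$ is independent of the
loop momenta. For generic external momenta two such poles agree only if the sets
$A$ agree, as at tree level. The two bridges then enclose a self-energy.

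For $m\geq2$ all cut lines lie in loops, and no two of the $\ell_i^+$ are
proportional. Otherwise those two lines would disconnect $G$. As both sides of a
cut are connected, they would be the whole cut, and
$\ell_1^++\ell_2^+=K^+\neq0$ contradicts proportionality. Hence $z_*$ has a
separate pole at each $\ell_i^+=0$, with polar part $\omega(\ell_i)$. In
particular it differs from every $z_*$ with $m=1$.

Suppose two different cuts with $m\geq2$ have the same $z_*$. Comparing polar
parts matches each line $e$ of the first with a line $f$ of the second such that
$p_f^+$ is proportional to $p_e^+$. For at least one pair $e\neq f$. For any
such pair $p_f=\pm p_e+c$ with $c^+=0$. Equality of the polar parts for all
$p_{e\perp}$ forces the upper sign and $c_\perp=0$. Since $c^+=0$, one of the
two parts bounded by $e$ and $f$ has no external legs other than $1$ and $2$.
Since $k_1$, $k_2$ and $k_1+k_2$ have non-zero transverse components, it has
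none at all. So $e$ and $f$ are the legs of a self-energy, and neither cut is
clean.

\subsubsection*{The other poles give scaleless terms}

Let $z_*$ belong to a cut which is not clean. One of its lines lies in a chain
of lines with a common momentum $p$, separated by one-particle irreducible
self-energies. Choose one of these, $\Sigma$. By the matching above, every cut
with the same $z_*$ passes through a line of this chain.

On each line $f$ occurring in one of these cuts replace $\omega(p_f)$ by
$\omega(p_f)+c_f\delta$, with generic constants $c_f$ and small $\delta$. This
splits the pole into simple poles, to which lemma \ref{lem:cuts} applies. In
each residue $\Sigma$ is a correction to an external leg of one side. It
therefore factors out as its own light-front integrand $\widehat\Sigma(p)$,
evaluated at $p^-=\omega(p)+\cO(\delta)$.

The sum of these residues of $\widehat I_G(z)/z$ is an integral over a fixed
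small circle around $z_*$, so it is regular at $\delta=0$. The original residue
is thus the sum of their Laurent coefficients at order $\delta^0$. This is a
finite combination of $\widehat\Sigma$ and its $p^-$ derivatives at $p^2=0$,
with coefficients independent of the loop momenta $\ell$ of $\Sigma$. At $p^2=0$
all denominators of $\widehat\Sigma$ are homogeneous in the variables
$\ell_\perp-(\ell^+/p^+)\,p_\perp$, and the numerators are polynomial in them.
Every term is therefore scaleless.

\begin{thebibliography}{99}
\bibitem{BCF} R.~Britto, F.~Cachazo and B.~Feng, \emph{New recursion relations
for tree amplitudes of gluons}, hep-th/0412308.
\bibitem{BCFW} R.~Britto, F.~Cachazo, B.~Feng and E.~Witten, \emph{Direct proof
of tree-level recursion relation in Yang-Mills theory}, hep-th/0501052.
\bibitem{BBC} P.~Benincasa, C.~Boucher-Veronneau and F.~Cachazo, \emph{Taming
tree amplitudes in general relativity}, hep-th/0702032.
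\bibitem{AHK} N.~Arkani-Hamed and J.~Kaplan, \emph{On tree amplitudes in gauge
theory and gravity}, arXiv:0801.2385.
\bibitem{Boels} R.~H.~Boels, \emph{On BCFW shifts of integrands and integrals},
arXiv:1008.3101.
\bibitem{BI1} R.~H.~Boels and R.~S.~Isermann, \emph{Yang-Mills amplitude
relations at loop level from non-adjacent BCFW shifts}, arXiv:1110.4462.
\bibitem{BI2} R.~H.~Boels and R.~S.~Isermann, \emph{On powercounting in
perturbative quantum gravity theories through color-kinematic duality},
arXiv:1212.3473.
\bibitem{EHPT} A.~Edison, E.~Herrmann, J.~Parra-Martinez and J.~Trnka,
\emph{Gravity loop integrands from the ultraviolet}, arXiv:1909.02003.
\bibitem{ABCCT} N.~Arkani-Hamed, J.~L.~Bourjaily, F.~Cachazo, S.~Caron-Huot and
J.~Trnka, \emph{The all-loop integrand for scattering amplitudes in planar
$\cN=4$ SYM}, arXiv:1008.2958.
\bibitem{BCH} J.~L.~Bourjaily and S.~Caron-Huot, \emph{Loops from cuts},
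arXiv:2305.01673.
\bibitem{ACDFH} N.~Arkani-Hamed, Q.~Cao, J.~Dong, C.~Figueiredo and S.~He,
\emph{Surface kinematics and the canonical Yang-Mills all-loop integrand},
arXiv:2408.11891.
\bibitem{CaoZhu} Q.~Cao and F.~Zhu, \emph{All-loop planar integrands in
Yang-Mills theory from recursion} (2025).
\bibitem{BoelsLuo} R.~H.~Boels and H.~Luo, \emph{On-shell recursion relations
for generic integrands}, arXiv:1610.05283.
\bibitem{FGLMS} J.~A.~Farrow, Y.~Geyer, A.~E.~Lipstein, R.~Monteiro and
R.~Stark-Much\~ao, \emph{Propagators, BCFW recursion and new scattering
equations at one loop}, arXiv:2007.00623.
\bibitem{VY} D.~Vaman and Y.-P.~Yao, \emph{QCD recursion relations from the
largest time equation}, hep-th/0512031.
\bibitem{CS} G.~Chalmers and W.~Siegel, \emph{Simplifying algebra in Feynman
graphs, part II: spinor helicity from the spacecone}, hep-ph/9801220.
\bibitem{Arzt} C.~Arzt, \emph{Reduced effective Lagrangians}, hep-ph/9304230.
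\bibitem{FHT} R.~J.~Furnstahl, H.-W.~Hammer and N.~Tirfessa, \emph{Field
redefinitions at finite density}, nucl-th/0010078.
\bibitem{BDPR} Z.~Bern, L.~J.~Dixon, M.~Perelstein and J.~S.~Rozowsky,
\emph{Multi-leg one-loop gravity amplitudes from gauge theory}, hep-th/9811140.
\bibitem{Cheung} C.~Cheung, \emph{On-shell recursion relations for generic
theories}, arXiv:0808.0504.
\bibitem{JinFeng} Q.~Jin and B.~Feng, \emph{Boundary operators of BCFW recursion
relation}, arXiv:1507.00463.
\bibitem{HJL} R.~Huang, Q.~Jin and Y.~Li, \emph{Wilson lines and boundary
operators of BCFW shifts}, arXiv:2210.07025.
\bibitem{Weinberg} S.~Weinberg, \emph{Dynamics at infinite momentum}, Phys.\
Rev.\ {\bf 150} (1966) 1313.
\bibitem{LB} N.~E.~Ligterink and B.~L.~G.~Bakker, \emph{Equivalence of
light-front and covariant field theory}, hep-ph/9412315.
\bibitem{Sborlini} G.~F.~R.~Sborlini, \emph{Geometrical approach to causality in
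multi-loop amplitudes}, arXiv:2102.05062.
\bibitem{Capatti} Z.~Capatti, \emph{Exposing the threshold structure of loop
integrals}, arXiv:2211.09653.
\bibitem{SV} G.~Sterman and A.~Venkata, \emph{Local infrared safety in
time-ordered perturbation theory}, arXiv:2309.13023.
\bibitem{BST} A.~Brandhuber, B.~Spence and G.~Travaglini, \emph{One-loop gauge
theory amplitudes in $\cN=4$ super Yang-Mills from MHV vertices},
hep-th/0407214.
\bibitem{Qcuts} C.~Baadsgaard, N.~E.~J.~Bjerrum-Bohr, J.~L.~Bourjaily,
S.~Caron-Huot, P.~H.~Damgaard and B.~Feng, \emph{New representations of the
perturbative S-matrix}, arXiv:1509.02169.
\bibitem{Diagrammar} G.~'t~Hooft and M.~Veltman, \emph{Diagrammar}, CERN report
73-9 (1973).
\end{thebibliography}

\end{document}
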